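\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CP}{\mathbb{C}\mathbb{P}^1}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mcA}{\mathcal A}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\og}{\overline g}
\newcommand{\oh}{\overline h}
\newcommand{\of}{\overline f}
\newcommand{\ophi}{\overline\phi}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\eps}{\varepsilon}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the DR/DZ equivalence for the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buryak and Rossi that the double ramification hierarchy and the ancestor Dubrovin--Zhang hierarchy of the complex projective line are related by an explicit Miura transformation. Both hierarchies contain the Toda flow, and we show by an elementary argument that a symmetry of this flow is determined by its dispersionless limit. This identifies all the flows, the Hamiltonians and the hamiltonian operators. The extended Toda hierarchy and its Lax operator are not used.
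\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A semisimple cohomological field theory gives rise to two hamiltonian hierarchies of PDEs: the Dubrovin--Zhang (DZ) hierarchy \cite{DZ05,BPS12} and Buryak's double ramification (DR) hierarchy \cite{Bur15}. Buryak conjectured that they are Miura equivalent. For the Gromov--Witten theory of $\CP$ this was proved, with an explicit transformation, by Buryak and Rossi \cite[Theorem~1.1]{BR16}. In this paper we give a simpler proof of their theorem.

Let $\alpha\in\{1,\omega\}$ label the unit and the point class in $H^*(\CP;\mbC)$, and let $\eta$ be the Poincar\'e pairing. The DR hierarchy has variables $u^\alpha$, Hamiltonians $\og_{\alpha,d}$ and hamiltonian operator $\eta\d_x$. The ancestor DZ hierarchy has variables $w^\alpha$, Hamiltonians $\oh_{\alpha,d}$ and hamiltonian operator $K$.

\begin{theorem}[\cite{BR16}]\label{theorem:main}
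The Miura transformation
\begin{equation}\label{eq:Miura}
u^\alpha=Sw^\alpha,\qquad S:=\frac{e^{\frac{\eps}{2}\d_x}-e^{-\frac{\eps}{2}\d_x}}{\eps\d_x},
\end{equation}
takes the ancestor DZ hierarchy for $\CP$ to the DR hierarchy for $\CP$. That is, it takes $K$ to $\eta\d_x$, and $\oh_{\alpha,d}$ to $\og_{\alpha,d}$ for all $\alpha\in\{1,\omega\}$ and $d\ge0$.
\end{theorem}

The proof in \cite{BR16} starts from the identification of the descendant DZ hierarchy with the extended Toda hierarchy \cite{DZ04}. It compares the degree zero parts of all the Hamiltonians, which requires computations with the logarithm of the Lax operator, and it computes $\og_{\omega,0}$. It then proves a divisor equation for the string solution, identifies this solution with the topological one by the method of \cite{Pan00}, and recovers the hierarchies from the solutions. Buryak and Gu\'er\'e \cite{BG16} later found a reconstruction based on the string and dilaton equations. To apply it one has to know $K$ and $\oh_{1,1}$, which for $\CP$ is one of the logarithmic Hamiltonians. The general conjecture has since been proved, in the strong form of \cite{BDGR18}, by means of tautological relations on $\oM_{g,n}$ \cite{BLS24,BSS24}.

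Our observation is that it is enough to compare a single flow. The flow $\d/\d t^\omega_0$ of either hierarchy is the Toda flow (Section~\ref{section:one flow}), and a flow commuting with the Toda flow is determined by its dispersionless limit (Section~\ref{section:symmetries}). The theorem follows formally (Section~\ref{section:proof}). In particular, we never compute $K$ or any of the $\oh_{\alpha,d}$, and we do not need the string solution.

Apart from the construction of the two hierarchies and standard facts of Gromov--Witten theory, we quote two results: the scalar Toda equation \eqref{eq:OP} of Okounkov and Pandharipande, which replaces the theorem of \cite{DZ04}, and the integral \eqref{eq:CMW}, which is also quoted in \cite{BR16}. No statement of \cite{BR16} is assumed.

Several of the ideas have earlier sources. The computation of the DR flow in Section~\ref{subsection:DR flow} follows the plan of \cite[Sections~7.1--7.2]{BR16}, with a shorter verification. For scalar equations, Liu and Zhang \cite[Section~3]{LZ06} proved that symmetries are determined by their leading terms; we reduce the Toda case to their computation for the Hopf equation, which we repeat. The idea of recovering a hamiltonian operator from the flows and the Hamiltonians appears in \cite{BPS12} and \cite[Proposition~7.4]{BDGR18}. Finally, Rossi \cite{Ros26} has recently identified a reduction of the DR hierarchy of the \emph{relative} projective line with the 2D-Toda hierarchy by a related rigidity argument, based on the linearized 2D-Toda equation and induction on the polynomial degree.

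\section{The two hierarchies}\label{section:hierarchies}

In this section we fix the notation and recall the definitions. Repeated Greek indices are summed over $\{1,\omega\}$.

\subsection{Differential polynomials and flows}

Let $\mcA$ be the ring of polynomials in the variables $u^\alpha_k$, $k\ge1$, whose coefficients are formal power series in $u^\alpha=u^\alpha_0$, and let $\d_x=\sum_k u^\alpha_{k+1}\,\d/\d u^\alpha_k$. The variable $u^\alpha_k$ has \emph{differential degree} $k$ and \emph{polynomial degree} $1$. We denote by $\hcA^{[m]}$ the space of series $\sum_{j\ge0}\eps^jf_j$ with $f_j\in\mcA$ of differential degree $j+m$. A \emph{local functional} $\of=\int f\,dx$ is the class of $f\in\mcA[[\eps]]$ modulo constants and the image of $\d_x$. It is zero if and only if its variational derivatives vanish.

An \emph{evolutionary vector field} $X$ is a continuous $\mbC[[\eps]]$-linear derivation commuting with $\d_x$. It is determined by its components $X(u^\alpha)$, and we call it a \emph{flow} if they belong to $\hcA^{[1]}$. To $\oh=\int h\,dx$, $h\in\hcA^{[0]}$, we associate the flow
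$$
X_{\oh}(u^\alpha)=\eta^{\alpha\mu}\d_x\frac{\delta\oh}{\delta u^\mu}.
$$
The Poisson bracket of the operator $\eta\d_x$ is $\{\of,\oh\}=X_{\oh}(\of)$. If it vanishes, then $X_{\of}$ and $X_{\oh}$ commute.

We abbreviate $v:=u^1$ and $u:=u^\omega$. Since $\eta^{1\omega}=1$ and $\eta^{11}=\eta^{\omega\omega}=0$, we have $X_{\oh}(v)=\d_x\,\delta\oh/\delta u$ and $X_{\oh}(u)=\d_x\,\delta\oh/\delta v$.

\subsection{Gromov--Witten classes of $\CP$}

Put $e_1=1$ and $e_\omega=\omega$. Let $c_{g,n}=\sum_{\beta\ge0}q^\beta c_{g,n,\beta}$ be the cohomological field theory of $\CP$, where $\beta$ is the degree of the stable maps. If $b$ of the $n$ insertions are equal to $\omega$ and the others to $1$, then $c_{g,n,\beta}$ has complex degree $g-1-2\beta+b$, and
\begin{equation}\label{eq:degree zero}
c_{g,n,0}=
\begin{cases}
2(-1)^{g-1}\lambda_{g-1},&\text{if $b=0$},\\
(-1)^g\lambda_g,&\text{if $b=1$},\\
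0,&\text{if $b\ge2$},
\end{cases}
\end{equation}
see \cite{KM94,GP98}. The quantum product is given by $\omega*\omega=q$.

For fixed $g$ and $n$ only finitely many $\beta$ contribute, so the coefficients of both hierarchies are polynomials in $q$. It is therefore enough to prove Theorem~\ref{theorem:main} when $q$ is a nonzero complex number, and we assume this from now on. The theory is then semisimple. We choose a square root $\sigma$ of $q$ and put
$$
r:=v+\sigma u,\qquad s:=v-\sigma u.
$$

\subsection{The double ramification hierarchy}

Write $u^\alpha=\sum_{a\in\mbZ}p^\alpha_ae^{iax}$. The DR Hamiltonians are
\begin{equation}\label{eq:DR}
\og_{\alpha,d}=\sum_{g\ge0,\,n\ge2}\frac{(-\eps^2)^g}{n!}\sum_{a_1+\ldots+a_n=0}\left(\int_{\DR_g(0,a_1,\ldots,a_n)}\lambda_g\psi_1^d\,c_{g,n+1}\Big(e_\alpha\otimes\bigotimes_{j=1}^ne_{\alpha_j}\Big)\right)\prod_{j=1}^np^{\alpha_j}_{a_j},
\end{equation}
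where $\DR_g$ is the double ramification cycle. The class $\lambda_g\DR_g$ is a homogeneous polynomial of degree $2g$ in the $a_j$, so the $(g,n)$ summand is a local functional of polynomial degree $n$ and differential degree $2g$. By \cite{Bur15}, the $\og_{\alpha,d}$ commute with respect to the bracket $\{\cdot,\cdot\}$.

\subsection{The ancestor Dubrovin--Zhang hierarchy}\label{subsection:DZ}

The ancestor potential is
$$
F=\sum_{2g-2+n>0}\frac{\eps^{2g}}{n!}\sum_{d_1,\ldots,d_n\ge0}\left(\int_{\oM_{g,n}}c_{g,n}\Big(\bigotimes_{j=1}^ne_{\alpha_j}\Big)\prod_{j=1}^n\psi_j^{d_j}\right)\prod_{j=1}^nt^{\alpha_j}_{d_j}.
$$
Identify $\d_x$ with $\d/\d t^1_0$, and put
$$
\Omega_{\alpha,d;\mu,k}:=\frac{\d^2F}{\d t^\alpha_d\d t^\mu_k},\qquad w^\alpha:=\eta^{\alpha\mu}\Omega_{\mu,0;1,0}.
$$
By the string equation, the series $\d_x^kw^\alpha-\delta^{\alpha,1}\delta_{k,1}$ are formal coordinates on the space of times, so any series in the times is expressed through them in a unique way. It is proved in \cite{BPS12} that in these coordinates the $\Omega_{\alpha,d;\mu,k}$ belong to $\hcA^{[0]}$, and that the commuting flows
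\begin{equation}\label{eq:DZ}
\frac{\d w^\nu}{\d t^\alpha_d}=\eta^{\nu\mu}\d_x\Omega_{\mu,0;\alpha,d}=K^{\nu\mu}\frac{\delta\oh_{\alpha,d}}{\delta w^\mu},\qquad \oh_{\alpha,d}:=\int\Omega_{\alpha,d+1;1,0}\,dx,
\end{equation}
are hamiltonian, with commuting Hamiltonians. About the operator $K$ we only need to know that $K=\eta\d_x+O(\eps)$ and that the coefficient of each power of $\eps$ is a matrix differential operator of finite order over $\mcA$.

From now on we write this hierarchy in the variables \eqref{eq:Miura}. We keep the notation $\oh_{\alpha,d}$ for its Hamiltonians and denote its hamiltonian operator by $\widetilde K$.

The two hierarchies have the same dispersionless limit:
\begin{equation}\label{eq:genus zero}
\og_{\alpha,d}\big|_{\eps=0}=\oh_{\alpha,d}\big|_{\eps=0}=\int\theta_{\alpha,d}\,dx,\qquad\theta_{\alpha,d}:=\sum_{n\ge2}\frac{1}{n!}\int_{\oM_{0,n+1}}\psi_1^d\,c_{0,n+1}\big(e_\alpha\otimes(v+u\omega)^{\otimes n}\big).
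\end{equation}
For $\og_{\alpha,d}$ this holds because $\DR_0$ is the fundamental class. For $\oh_{\alpha,d}$, note that at $\eps=0$ the density $\Omega_{\alpha,d+1;1,0}$ depends only on the $w^\mu$. It can therefore be computed on the locus $t^*_{\ge1}=0$, where $w^\mu=t^\mu_0$, and there the string equation gives $\theta_{\alpha,d}$.

\section{Symmetries of the Toda flow}\label{section:symmetries}

In this section we prove the uniqueness statement on which the paper rests. We define the \emph{Toda flow} $T$ by
\begin{equation}\label{eq:Toda}
T(u)=v_x,\qquad T(v)=q\,\d_xSe^{Su}.
\end{equation}

\begin{lemma}\label{lemma:rigidity}
Two flows that commute with $T$ and agree at $\eps=0$ are equal.
\end{lemma}
\begin{proof}
Suppose that they differ, and let $Z$ be the first nonzero coefficient in the $\eps$-expansion of their difference. The components of $Z$ have differential degree at least $2$, and $Z$ commutes with the vector field $Y:=T|_{\eps=0}$, which is given by $Y(u)=v_x$ and $Y(v)=qe^uu_x$. Expand both vector fields by the polynomial degree of their components:
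$$
Y=Y_1+Y_2+\ldots,\qquad Z=Z_n+Z_{n+1}+\ldots,\qquad Z_n\ne0,\quad n\ge1.
$$
The two lowest terms of the equation $[Y,Z]=0$ are
\begin{equation}\label{eq:two orders}
[Y_1,Z_n]=0,\qquad[Y_1,Z_{n+1}]+[Y_2,Z_n]=0.
\end{equation}

We use the variables $r,s$. Write $\d_x=\d'+\d''$, where $\d'=\sum_kr_{k+1}\,\d/\d r_k$ and $\d''=\sum_ks_{k+1}\,\d/\d s_k$. Then $Y_1=\sigma(\d'-\d'')$ and $Y_2(r)=Y_2(s)=\frac18\d_x(r-s)^2$. For any evolutionary vector field $W$ we get
\begin{equation}\label{eq:linear}
[Y_1,W](r)=-2\sigma\,\d''W(r),\qquad[Y_1,W](s)=2\sigma\,\d'W(s).
\end{equation}
A polynomial annihilated by $\d''$ contains no $s_k$, as one sees from the largest $k$ that occurs, and similarly for $\d'$. So the first equation in \eqref{eq:two orders} says that $P:=Z_n(r)$ is a polynomial in the $r_k$ alone, and $Z_n(s)$ is a polynomial in the $s_k$ alone. Replacing $\sigma$ by $-\sigma$ if necessary, we may assume that $P\ne0$.

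Now apply the second equation in \eqref{eq:two orders} to $r$ and set all the $s_k$ to zero. The first commutator disappears by \eqref{eq:linear}, and so do $Z_n(s)$ and its $x$-derivatives. What remains is $\sum_{k\ge0}\d_x^k(rr_1)\,\d P/\d r_k=\d_x(rP)$, or
\begin{equation}\label{eq:Hopf}
\sum_{k\ge1}\left(\d_x^k(rr_1)-rr_{k+1}\right)\frac{\d P}{\d r_k}=r_1P.
\end{equation}
For $k=1$ the expression in parentheses is $r_1^2$. For $k\ge2$ it is $(k+1)r_1r_k$ plus terms that do not contain $r_1$. Among the monomials occurring in $P$, choose one, $\prod_kr_k^{m_k}$, with the largest $m_1$. Comparing the coefficients of $r_1\prod_kr_k^{m_k}$ in \eqref{eq:Hopf}, we obtain
$$
m_1+\sum_{k\ge2}(k+1)m_k=1.
$$
But the left-hand side is at least the differential degree $\sum_kkm_k$, which is at least $2$. This is a contradiction.
\end{proof}

\section{The flow $\d/\d t^\omega_0$}\label{section:one flow}

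In this section we show that the flow $\d/\d t^\omega_0$ is equal to $T$ in both hierarchies.

\subsection{The Dubrovin--Zhang side}

Let $\langle\cdots\rangle_g$ denote the descendant Gromov--Witten invariants of $\CP$ of genus $g$, summed over the degrees with the weights $q^\beta$. Let $F^{desc}$ be their generating series, in which genus $g$ has the weight $\eps^{2g}$. The Toda equation of Okounkov and Pandharipande \cite[Section~0.3]{OP06}, with the equivariant parameter set to zero, reads
\begin{equation}\label{eq:OP}
\frac{\d^2F^{desc}}{(\d t^\omega_0)^2}=q\exp\left(\frac{e^{\eps\d_x}-2+e^{-\eps\d_x}}{\eps^2}F^{desc}\right)=q\exp\left(S^2\d_x^2F^{desc}\right).
\end{equation}
The relation between descendants and ancestors (\cite{KM98}, \cite[Section~5]{Giv01}) says that, up to terms of degree at most one in the times,
\begin{equation}\label{eq:KM}
F^{desc}(t)=F(\widetilde t\,)+\frac12\sum_{k,l\ge0}\langle\tau_k(e_\mu)\tau_l(e_\nu)\rangle_0\,t^\mu_kt^\nu_l,\qquad\widetilde t^{\,\alpha}_k=t^\alpha_k+\sum_{l\ge0}\eta^{\alpha\mu}\langle\tau_0(e_\mu)\tau_l(e_\nu)\rangle_0\,t^\nu_{k+l+1}.
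\end{equation}

\begin{lemma}\label{lemma:DZ flow}
In the variables \eqref{eq:Miura}, the flow $\d/\d t^\omega_0$ of the ancestor DZ hierarchy is $T$.
\end{lemma}
\begin{proof}
The substitution $t\mapsto\widetilde t$ is invertible, and $\d/\d t^\alpha_0=\d/\d\widetilde t^{\,\alpha}_0$. Since $\langle\tau_0(1)^2\rangle_0=0$ and $\langle\tau_0(\omega)^2\rangle_0=q$, equations \eqref{eq:OP} and \eqref{eq:KM} give $\Omega_{\omega,0;\omega,0}+q=qe^{S^2w^\omega}$. We also have $\Omega_{1,0;\omega,0}=w^1$. Hence, by \eqref{eq:DZ},
$$
\frac{\d w^\omega}{\d t^\omega_0}=w^1_x,\qquad\frac{\d w^1}{\d t^\omega_0}=q\,\d_xe^{S^2w^\omega}.
$$
Applying $S$ to these two equations, we get \eqref{eq:Toda}.
\end{proof}

\subsection{The double ramification side}\label{subsection:DR flow}

We use the following integral \cite[Section~1.1]{CMW12}, in which $B_{2g}$ is a Bernoulli number:
\begin{equation}\label{eq:CMW}
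\int_{\DR_g(a,-a)}\lambda_g\lambda_{g-1}=\frac{|B_{2g}|}{2g\,(2g)!}\,a^{2g},\qquad g\ge1.
\end{equation}
We give $u^\alpha_k$ the \emph{weight} $k+1$, and introduce the operators
$$
D:=\sum_{k\ge0}(k+1)u^\alpha_k\frac{\d}{\d u^\alpha_k},\qquad C:=\eps\d_x\coth\frac{\eps\d_x}{2}=2+2\sum_{g\ge1}\frac{B_{2g}}{(2g)!}(\eps\d_x)^{2g}.
$$
Thus $D$ multiplies a differential polynomial, or a local functional, by its weight.

\begin{lemma}\label{lemma:DR flow}
We have $X_{\og_{\omega,0}}=T$.
\end{lemma}
\begin{proof}
Consider the auxiliary functional
$$
\og:=\sum_{\substack{g\ge0,\,n\ge2\\2g-2+n>0}}\frac{(-\eps^2)^g}{n!}\sum_{a_1+\ldots+a_n=0}\left(\int_{\DR_g(a_1,\ldots,a_n)}\lambda_g\,c_{g,n}\Big(\bigotimes_{j=1}^ne_{\alpha_j}\Big)\right)\prod_{j=1}^np^{\alpha_j}_{a_j}.
$$
Its $(g,n)$ summand has weight $2g+n\ge3$. A term of degree $\beta$ with $b$ insertions of $\omega$ can be nonzero only if $2g+(g-1-2\beta+b)=3g-3+n$, that is, only if the number $n-b$ of units is $2-2\beta$. So either $\beta=1$ and there are no units, or $\beta=0$ and there are two. In the second case \eqref{eq:degree zero} and the relation $\lambda_g^2=0$, $g\ge1$, leave only the three-point term of genus zero and the integrals \eqref{eq:CMW}. Using $B_{2g}=(-1)^{g-1}|B_{2g}|$, we find
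$$
\og=\int\Big(\frac{v^2u}{2}+\sum_{g\ge1}\frac{B_{2g}}{2g\,(2g)!}\eps^{2g}vv_{2g}\Big)dx+q\ophi,
$$
where $\ophi$, the contribution of $\beta=1$, does not involve $v$.

Let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ forget the first marked point. We have $\lambda_g\DR_g(0,a_1,\ldots,a_n)=\pi^*(\lambda_g\DR_g(a_1,\ldots,a_n))$, and the divisor and dilaton equations say that
$$
\pi_*c_{g,n+1,\beta}(\omega\otimes\cdot)=\beta\,c_{g,n,\beta}(\cdot),\qquad\pi_*\big(\psi_1c_{g,n+1}(1\otimes\cdot)\big)=(2g-2+n)\,c_{g,n}(\cdot).
$$
The only summand of \eqref{eq:DR} to which this does not apply has $(g,n)=(0,2)$. It equals $\frac12\int(v^2+qu^2)dx$ for $\og_{\omega,0}$ and zero for $\og_{1,1}$. Putting $\of:=\int\frac{u^2}{2}dx+\ophi$, we therefore have
$$
\og_{\omega,0}=\int\frac{v^2}{2}dx+q\of,\qquad\og_{1,1}=(D-2)\og=\frac12\int v\,(u+C-2)v\,dx+q(D-2)\of.
$$
So $X_{\og_{\omega,0}}$ sends $u$ to $v_x$ and $v$ to $qy$, where $y:=\d_x\,\delta\of/\delta u$. We have to show that $y=\d_xSe^{Su}$.

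The operator $\d_x\circ\delta/\delta u$ preserves the weight. Hence $y$ is $u_x$ plus terms of weight at least $3$, and $\d_x\,\delta\og_{1,1}/\delta u=vv_x+q(D-2)y$. Since $C$ is self-adjoint, the commutativity of the DR Hamiltonians gives
$$
0=\{\og_{1,1},\og_{\omega,0}\}=\int\Big(qy\,(u+C-2)v-v\big(vv_x+q(D-2)y\big)\Big)dx=q\int v\,(u+C-D)y\,dx.
$$
Taking the variational derivative with respect to $v$, we obtain
\begin{equation}\label{eq:y}
(D-u)y=Cy.
\end{equation}
Write this as $(D-2)y=(u+C-2)y$. The operator $u+C-2$ raises the weight, and $D-2$ is invertible in weights at least $3$. So \eqref{eq:y} has at most one solution of the form $u_x$ plus terms of higher weight.

The series $\d_xSe^{Su}$ has this form, and it is equal to $(E_+-E_-)/\eps$, where
$$
E_\pm:=e^{\pm\frac\eps2\d_x}e^{Su}=\exp\Big(\sum_{k\ge0}\frac{(\pm\eps)^ku_k}{(k+1)!}\Big).
$$
From the last expression we read off $DE_\pm=(e^{\pm\eps\d_x}u)E_\pm$ and $\pm\eps\d_xE_\pm=(e^{\pm\eps\d_x}u-u)E_\pm$. Therefore
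$$
(D-u)(E_+-E_-)=\eps\d_x(E_++E_-)=C(E_+-E_-).
$$
Thus $\d_xSe^{Su}$ solves \eqref{eq:y}, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

In this section we apply Lemma~\ref{lemma:rigidity}, first to identify the flows and the Hamiltonians, and then deduce that the operators agree.

\subsection{The flows and the Hamiltonians}

Fix $\alpha$ and $d$, and consider three flows: the DR flow $X_{\og_{\alpha,d}}$, the DZ flow $\d/\d t^\alpha_d$, and $X_{\oh_{\alpha,d}}$. They agree at $\eps=0$, by \eqref{eq:genus zero} and because $\widetilde K=\eta\d_x+O(\eps)$. The first commutes with $T$ by Lemma~\ref{lemma:DR flow}, and the second by Lemma~\ref{lemma:DZ flow}. For the third, recall that the DZ Hamiltonians are conserved by the DZ flows. The two lemmas together then give
$$
\{\oh_{\alpha,d},\og_{\omega,0}\}=T(\oh_{\alpha,d})=0,
$$
so $X_{\oh_{\alpha,d}}$ commutes with $T$ as well. By Lemma~\ref{lemma:rigidity} the three flows coincide:
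\begin{equation}\label{eq:three flows}
\eta^{\nu\mu}\d_x\frac{\delta\og_{\alpha,d}}{\delta u^\mu}=\widetilde K^{\nu\mu}\frac{\delta\oh_{\alpha,d}}{\delta u^\mu}=\eta^{\nu\mu}\d_x\frac{\delta\oh_{\alpha,d}}{\delta u^\mu}.
\end{equation}
In particular, the variational derivatives of $\og_{\alpha,d}-\oh_{\alpha,d}$ are constants. They belong to $\hcA^{[0]}$ and vanish at $\eps=0$, so they are zero. Hence $\og_{\alpha,d}=\oh_{\alpha,d}$.

\subsection{The hamiltonian operator}

Suppose that some row of $\widetilde K-\eta\d_x$ is nonzero. Take the first nonzero coefficient of its $\eps$-expansion, and keep only the terms of lowest polynomial degree in the coefficients of this operator. We get a nonzero pair $(N^1,N^\omega)$ of scalar differential operators. By \eqref{eq:three flows} and \eqref{eq:genus zero},
$$
N^1\frac{\d\theta}{\d v}+N^\omega\frac{\d\theta}{\d u}=0
$$
whenever $\theta$ is the lowest homogeneous part of a linear combination of the $\theta_{\alpha,d}$.

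Since $\dim\oM_{0,n+1}=n-2$ and $\int_{\oM_{0,d+3}}\psi_1^d=1$, the series $\theta_{\alpha,d}$ begins with $\eta\big(e_\alpha,(v+u\omega)^{*(d+2)}\big)/(d+2)!$. From $\omega*\omega=\sigma^2$ we get
$$
(v+u\omega)^{*k}=\frac{r^k+s^k}{2}+\frac{r^k-s^k}{2\sigma}\,\omega.
$$
So $\theta_{\omega,d}+\sigma\theta_{1,d}$ begins with $r^{d+2}/(d+2)!$, and $\theta_{\omega,d}-\sigma\theta_{1,d}$ begins with $s^{d+2}/(d+2)!$. It follows that $N^1+\sigma N^\omega$ annihilates $r^k$, and $N^1-\sigma N^\omega$ annihilates $s^k$, for all $k\ge1$.

A nonzero operator $L=\sum_{j=0}^mL_j\d_x^j$, $L_m\ne0$, cannot annihilate all the $r^k$, because $r^{-k}L(r^k)$ is a polynomial in $k$ with leading term $L_m(r_1/r)^mk^m$. The same holds for the $s^k$. Therefore $N^1=N^\omega=0$, a contradiction. Thus $\widetilde K=\eta\d_x$, and the proof of Theorem~\ref{theorem:main} is complete.\qed

\end{document}
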